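\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Am}{{\cal A}_m}
\begin{document}
\title{Maximal Acceleration Effects in Kerr--Newman Space\\ beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fall of a charged test particle in the equatorial plane of a Kerr--Newman source is studied in Caianiello's model, with no expansion in the maximal acceleration $\Am$. The repulsive shell found at first order is absent from the exact theory. A non-extreme horizon is nevertheless never crossed. The particle acquires a terminal velocity, and $r-r_+$ decays in proper time at the universal rate $2\Am$. An extreme horizon of specific angular momentum $a$ and charge $e$ is out of reach if and only if $|a|\le|e|$. Solutions with the correct classical limit are shown to exist from infinity down to the horizon. These results use the original definition of the acceleration in the model. In a later variant, radial infall is shown to last a finite proper time.
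\end{abstract}

\noindent PACS: 04.50.+h, 04.70.Bw

\bigskip

In Caianiello's geometrical approach to quantum mechanics, intervals are measured in the tangent bundle of space-time, and a particle of mass $m$ has a maximal acceleration (MA) $\Am=2mc^3/\hbar$ \cite{cai}. Related limits have been derived for strings \cite{fs} and in loop gravity \cite{rv}. The various theories and their applications are reviewed in \cite{rev}.

The bundle interval is $d\tau^2=ds^2+\Am^{-2}g_{\mu\nu}d\dot x^\mu d\dot x^\nu$, where $ds$ is the background line element and a dot denotes $d/ds$. Along a worldline it becomes \cite{emb,sch}
\begin{equation}\label{tau}
d\tau^2=\sigma^2ds^2,\qquad \sigma^2=1+\frac{Q}{\Am^2},\qquad
Q=g_{\mu\nu}\ddot x^\mu\ddot x^\nu .
\end{equation}
The particle moves in the metric $\sigma^2g_{\mu\nu}$ and its proper time is $\tau$. Since $\sigma$ depends on the motion that it determines, one usually evaluates $Q$ on the classical orbit. The result, $\sigma^2_{(1)}$, is called the first embedding.

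In this approximation Feoli, Lambiase, Papini and Scarpetta found a forbidden shell around the Schwarzschild horizon \cite{sch}. The result was extended to scalar waves \cite{qma} and applied to radiation bursts \cite{burst}. Bozza, Feoli, Papini and Scarpetta found the same shell in Reissner--Nordstr\"om space, and inferred that a charged black hole cannot accrete massive particles \cite{rn}. The shell, however, lies where $\sigma^2_{(1)}\gg1$, so that the approximation is uncontrolled there.

The closest earlier attempt to go further is that of Bozza, Feoli, Lambiase, Papini and Scarpetta \cite{kerr}. They showed that successive embeddings do not converge at the Schwarzschild horizon, and proposed to define the exact $\sigma$ as a fixed point of the procedure. From power counting and the numerical integration of a radial orbit they concluded that the barrier persists and that the fall lasts an infinite proper time. They treated Kerr space at first order only. We adopt their fixed point idea. Their equation takes the derivatives in $Q$ with respect to $\tau$ instead of $s$, and we examine it separately below.

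The acceleration in (\ref{tau}) is not a vector, and the choice of coordinates is part of the model. We use Boyer--Lindquist coordinates, as in \cite{kerr}, which reduce to those of \cite{sch,rn} in the absence of rotation. Our results do not concern the covariant versions of the theory, in which free fall is unchanged \cite{cov}. We set $\hbar=c=G=1$.

Our aim is to decide from the exact equation (\ref{tau}) whether a massive particle can reach the horizon. We allow the source to rotate and include the Lorentz force on the particle. The answer is given in cases a) and b) below, and holds for every finite $\Am$ and every solution that tends to the horizon.

On the plane $\theta=\pi/2$ the Kerr--Newman metric is
\begin{equation}\label{metric}
ds^2=N^2dt^2-\frac{dr^2}{B^2}-R^2(d\varphi-\omega\,dt)^2 ,
\end{equation}
where, with $\Delta=r^2-2Mr+a^2+e^2$,
\[
R^2=\frac{(r^2+a^2)^2-a^2\Delta}{r^2},\quad N=\frac{\sqrt\Delta}{R},\quad
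B=\frac{\sqrt\Delta}{r},\quad \omega=\frac{a(r^2+a^2-\Delta)}{r^2R^2}.
\]
For $a^2+e^2\le M^2$ there is an event horizon at $r_+=M+\sqrt{M^2-a^2-e^2}$, with surface gravity $\kappa=(r_+-M)/(r_+^2+a^2)$. It is extreme when $\kappa=0$.

Let $\tilde E$, $\tilde L$ and $q$ be the energy, angular momentum and charge per unit mass. Motion in a metric $\sigma^2(r)g_{\mu\nu}$, with minimal coupling to the potential $(e/r)(dt-a\,d\varphi)$, has the first integrals
\begin{equation}\label{int}
\begin{split}
\sigma R^2(\dot\varphi-\omega\dot t)&=J\equiv\tilde L-qea/r,\\
\sigma N^2\dot t&=X\equiv\tilde E-qe/r-\omega J .
\end{split}
\end{equation}
Where $\dot r\neq0$ they are equivalent to the equations of motion. By a \emph{solution} we mean a future-directed timelike $C^2$ worldline that satisfies (\ref{int}), with $\sigma>0$ calculated from (\ref{tau}) on that same worldline. We assume $X_+\equiv X(r_+)>0$, as is the case for every particle that classically crosses the future horizon.

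Define two known functions $K(r)$, $\psi(r)$ and the radial rapidity $\chi$ by
\[
K=\frac{X^2}{N^2}-\frac{J^2}{R^2},\qquad \tanh\psi=\frac{NJ}{RX},\qquad
\dot r=-B\sinh\chi ,
\]
and write $S=\sinh\chi$, $C=\cosh\chi$. The normalization of $\dot x^\mu$ and (\ref{int}) give
\begin{equation}\label{vel}
\sigma^2=\frac{K}{C^2},\quad \dot t=\frac{C\cosh\psi}{N},\quad
\dot\varphi-\omega\dot t=\frac{C\sinh\psi}{R},\quad
\frac{dr}{d\tau}=-\frac{BSC}{\sqrt K}.
\end{equation}
The classical orbit has $C^2=K$, and the classically allowed region is $K\ge1$. Explicitly \cite{car},
\[
r^2\Delta K=\left[(r^2+a^2)\tilde E-a\tilde L-qer\right]^2-\Delta(\tilde L-a\tilde E)^2 .
\]
Let a prime denote $d/dr$ and put
\[
b=\frac{B'}{B},\qquad T=N\left(\frac{\cosh\psi}{N}\right)',\qquad
W=R\left(\frac{\sinh\psi}{R}\right)'+\frac{R\omega'\cosh\psi}{N}.
\]
Differentiation of the velocity yields
\begin{align*}
N\ddot t&=S\dot\chi\cosh\psi+CT\dot r,\\
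R(\ddot\varphi-\omega\ddot t)&=S\dot\chi\sinh\psi+CW\dot r,\\
-\ddot r/B&=C\dot\chi+Sb\dot r .
\end{align*}
$Q$ is the square of the first expression minus the squares of the other two. The exact theory therefore reduces to the single equation
\begin{equation}\label{exact}
\Am^2\left(\frac{K}{C^2}-1\right)=Q=-\dot\chi^2-2hSC\,\dot r\dot\chi+(b^2-jC^2)\dot r^2 ,
\end{equation}
where
\[
h=b-T\cosh\psi+W\sinh\psi,\qquad j=b^2+W^2-T^2 .
\]
As a check, take $a=q=\tilde L=0$ and $f=B^2$, so that $h=2b$ and $j=0$. On the classical orbit one finds $Q=\tilde E^2f'^2(\tilde E^2-f)/f^3-f'^2/(4f)$. This is the radial case of Eq.~(4) of \cite{rn}, once the square missing from its first numerator is restored.

The first consequence of (\ref{exact}) is that \emph{no solution turns back or tends to zero radial velocity at a radius $r>r_+$ where $K>1$.} Completing the square in $\dot\chi$ gives
\begin{equation}\label{ineq}
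\Am^2\left(\frac{K}{C^2}-1\right)\le B^2S^2\left(h^2S^2C^2+b^2-jC^2\right).
\end{equation}
As $\chi\to0$, the left side tends to $\Am^2(K-1)$ and the right side to zero. Hence $|\chi|$ has a positive lower bound on any compact set of such radii. The first-order shell is thus an artifact. At its edge $\sigma^2_{(1)}=K>1$, whereas a particle that actually turns has $Q=-\dot\chi^2$ and $\sigma^2\le1$.

For an infalling particle in the region $K>1$ we can now take $\chi>0$ and use $r$ as the independent variable. In terms of $z=\ln\tanh\chi<0$, Eq.~(\ref{exact}) reads
\begin{equation}\label{H}
(z'+h)^2=H(r,z)\equiv h^2+\frac{b^2-jC^2}{S^2C^2}-\frac{\Am^2(K-C^2)}{B^2S^4C^4}.
\end{equation}
Near the horizon we use $\xi=-\ln B$, which tends to $+\infty$, and set $\hat h=h/b$, $\hat\jmath=j/b^2$, $\Lambda=\Am^2K/B'^2$. Then
\begin{equation}\label{G}
\left(\hat h-\frac{dz}{d\xi}\right)^2=G(\xi,\chi)\equiv G_0-G_1,
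\end{equation}
\[
G_0=\hat h^2-\frac{\hat\jmath}{S^2}+\frac1{S^2C^2},\qquad
G_1=\frac{\Lambda}{S^4C^4}\left(1-\frac{C^2}{K}\right).
\]

The coefficients are easily expanded in $y=r-r_+$. One has $\cosh\psi=1+O(\Delta)$, $K=X^2/(N\cosh\psi)^2$, $T=-b+O(1)$ and $W\sinh\psi=O(1)$. If $\kappa>0$, then $b\sim1/(2y)$, $W=O(y^{-1/2})$ and $NB'\to\kappa$. Therefore
\begin{equation}\label{nonext}
\hat h=2+O(y),\qquad \hat\jmath=O(y),\qquad
\Lambda=\Lambda_++O(y),\qquad \Lambda_+=\frac{\Am^2X_+^2}{\kappa^2}.
\end{equation}
If $\kappa=0$, then $b\sim1/y$, $NB'\sim y/(M^2+a^2)$ and $W=R^2\omega'/y+O(1)$, with $R^2\omega'\to-2a/M$. Putting $\alpha=a^2/M^2$ and $P=(M^2+a^2)X_+$, one obtains
\begin{equation}\label{ext}
\hat h=2+O(y),\qquad \hat\jmath=4\alpha+O(y),\qquad
\Lambda=\frac{\Am^2P^2}{y^2}\,[1+O(y)].
\end{equation}
The remainders in (\ref{nonext}) and (\ref{ext}) are analytic in $y$, so their $\xi$-derivatives are also $O(y)$. In both cases $K\to\infty$ and $\partial_\xi\ln K\to2$, while $\partial_\xi\ln\Lambda$ is bounded and independent of $\Am$. From now on $\xi$ is taken so large that $1\le\hat h\le3$.

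Eq.~(\ref{G}) has two branches, which meet where $G=0$. At such a point the derivative along a solution is $D=\partial_\xi+\hat hSC\,\partial_\chi$. We need the following fact. \emph{There are $\xi_1$ and $\chi_1$, independent of $\Am$, such that}
\begin{equation}\label{trans}
DG>0\quad\mbox{whenever}\quad G=0,\quad\xi\ge\xi_1,\quad\chi\ge\chi_1 .
\end{equation}
Indeed, for large $\xi$ and $\chi$ one has $3\le G_0\le5$, $DG_0$ is bounded, and
\[
D(C^2/K)=(C^2/K)\,(2\hat hS^2-\partial_\xi\ln K)>0 .
\]
At a zero of $G$ we have $G_1=G_0>0$, hence $C^2<K$ and $D\ln G_1\le\partial_\xi\ln\Lambda-4\hat h\cosh2\chi$. Thus $DG=DG_0-G_0D\ln G_1$ is positive once $\chi$ is large enough.

We can now show that \emph{every solution that tends to the horizon eventually obeys}
\begin{equation}\label{flow}
\frac{d\chi}{d\xi}=SC\,(\hat h-\sqrt G)
=\frac{1}{\hat h+\sqrt G}\left[\hat\jmath\,\frac CS-\frac1{SC}
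+\frac{\Lambda}{S^3C^3}\left(1-\frac{C^2}{K}\right)\right].
\end{equation}
The condition $G\ge0$ reads
\[
\Lambda\,(1-C^2/K)\le\hat h^2S^4C^4-\hat\jmath S^2C^4+S^2C^2 .
\]
It implies that $\liminf\chi>0$ if $\kappa>0$, and that $\chi\to\infty$ if $\kappa=0$. Along the solution $G$ is a non-negative $C^1$ function, so $DG=0$ at each of its zeros.

Suppose that zeros occur at arbitrarily large $\xi$. By (\ref{trans}) they eventually have $\chi<\chi_1$, which requires $\kappa>0$. Along a subsequence, $u=S^2C^2$ then tends to a finite positive limit. By (\ref{nonext}), $u^2G$ tends to $4u^2+u-\Lambda_+$ together with its first derivatives, locally uniformly in $u>0$. The limit of $u$ would have to be a double root of this polynomial, which has none.

Hence $G>0$ for large $\xi$, and the solution stays on one branch. The branch $dz/d\xi=\hat h+\sqrt G\ge1$ cannot continue to $\xi=\infty$, because $z<0$. This proves (\ref{flow}).

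Since (\ref{exact}) is implicit, some of its solutions end outside the horizon. On the branch just discarded, for example, $\sigma$ can fall to zero. We must therefore show that the physically relevant solutions extend all the way. \emph{Let the classical orbit plunge from infinity, that is, let $\tilde E>1$ and $K>1$ for all $r>r_+$. For every sufficiently large $\Am$ there is a solution on the whole interval $(r_+,\infty)$. As $\Am\to\infty$, these solutions satisfy}
\begin{equation}\label{limit}
\sigma^2=\sigma^2_{(1)}+O(\Am^{-4})
\end{equation}
\emph{uniformly on $r\ge r_2$, for each $r_2>r_+$.} Plunging orbits exist for every black hole of the family. For instance, $q=0$ and $\tilde L=a\tilde E$ give $K=\tilde E^2r^2/\Delta>1$.

The proof uses the standard method of upper and lower solutions. Fix $r_1>r_+$, put $\varepsilon=\Am^{-2}$, and let $z_0=\frac12\ln(1-1/K)$ be the classical value of $z$. The coefficients of (\ref{H}) are smooth functions of $1/r$ on the compact interval $[0,1/r_1]$, on which $K>1$. For $\varepsilon=w=0$ the equation $\varepsilon H=w$ has the root $z_0$, where $\partial_z(\varepsilon H)=2/(BSC)^2>0$. For small $w$ and $\varepsilon$ the implicit function theorem gives a smooth root $z=Z(r,w,\varepsilon)$, increasing in $w$ and with bounded derivatives on $r\ge r_1$. For $0<\gamma\le1/2$ define
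\[
n(r)=h+\partial_rZ(r,0,\varepsilon),\qquad
z_\pm(r)=Z\left(r,\varepsilon(1\pm\gamma)^2n^2,\varepsilon\right).
\]
Since $n$ and $n'$ are bounded, $|z_\pm'+h-n|\le k\varepsilon|n|$, with $k>0$ independent of $\varepsilon$ and $\gamma$. Choose $\gamma=2k\varepsilon$ and consider, in the strip $z_-\le z\le z_+$, the equation
\begin{equation}\label{strip}
z'=-h+{\rm sgn}(n)\sqrt H .
\end{equation}
In the strip $(1-\gamma)|n|\le\sqrt H\le(1+\gamma)|n|$, so the right side is bounded and continuous. On the edges it equals $-h+(1\pm\gamma)n$, and $z'-z_\pm'$ has the sign of $\pm n$. Where $n>0$, solutions therefore stay in the strip as $r$ decreases. Where $n<0$, they do so as $r$ increases.

On each maximal interval with $n\ne0$, start solutions at points that approach the appropriate end. The Arzel\`a--Ascoli theorem gives a limit that solves (\ref{strip}) on the whole interval. At a zero $r_0$ of $n$, set $z=Z(r_0,0,\varepsilon)$. Near such a point $z-Z(r,0,\varepsilon)=O((r-r_0)^2)$, so $z'(r_0)=-h(r_0)$, in agreement with (\ref{strip}). We have thus obtained a $C^1$ solution of (\ref{H}) on $[r_1,\infty)$. Both $z-z_0$ and $z'-z_0'$ are $O(\varepsilon)$. Hence $Q$ differs from its classical value by $O(\varepsilon)$, which is (\ref{limit}) for $r\ge r_1$.

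To continue inwards, choose $r_1$, independently of $\Am$, so that $\xi\ge\xi_1$, $K\ge2\cosh^2\chi_1$ and $h+z_0'>0$ on $(r_+,r_1]$. This is possible because $h\to+\infty$ while $z_0'$ is bounded. For large $\Am$ the solution has $n>0$, $G>0$ and $\chi>\chi_1$ at $r_1$, and lies on the branch (\ref{flow}). Follow this branch for as long as $G>0$. Since $\Lambda/\Am^2$ has a positive lower bound, $G(\xi,\chi_1)<0$ throughout $(r_+,r_1]$ for large $\Am$, and so $\chi$ stays above $\chi_1$. It cannot diverge at finite $\xi$, because (\ref{flow}) gives $d\chi/d\xi\le|\hat\jmath|C/S+\Lambda/(SC)^3$. Nor can $G$ fall to zero at finite $\xi$, by (\ref{trans}). The solution therefore exists up to $\xi=\infty$.

Finally, given $r_2<r_1$, construct the strip on $[r_2,\infty)$ with a larger $k$. For large $\Am$ one has $n>0$ on $[r_2,r_1]$, and the continued solution remains in this strip. This completes the proof of (\ref{limit}).

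We now determine the final stage of the fall for an arbitrary solution that tends to the horizon. As in \cite{rn}, the effective potential is defined by $(dr/d\tau)^2=\tilde E^2-V_{eff}^2$.

\medskip
a) $a^2+e^2<M^2$. Whenever $S^2C^2$ exceeds the supremum of $\Lambda$, Eq.~(\ref{flow}) gives $d\chi/d\xi\le|\hat\jmath|C/S=O(e^{-2\xi})$. This is integrable, so $\chi$ is bounded above. It is also bounded away from zero. The denominator in (\ref{flow}) thus lies between two positive constants, and the bracket equals
\[
\frac{\Lambda_+-S^2C^2}{S^3C^3}+o(1).
\]
Let $\chi_+$ be the zero of the leading term. Outside any neighbourhood of $\chi_+$, and for large $\xi$, $\chi$ moves towards $\chi_+$ at a rate bounded away from zero. Consequently
\begin{equation}\label{terminal}
\chi\to\chi_+,\qquad \sinh2\chi_+=\frac{2\Am X_+}{\kappa}.
\end{equation}
The velocity measured by locally non-rotating observers, which classically tends to that of light, has the terminal value $\tanh\chi_+<1$. The conformal factor behaves as $X_+^2/(N\cosh\chi_+)^2$. It has a simple pole, in place of the triple pole of $\sigma^2_{(1)}$.

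By (\ref{vel}), $d\xi/d\tau=\Am SC/\sqrt\Lambda\to\Am$. Since $b\sim1/(2y)$,
\begin{equation}\label{universal}
\frac{d}{d\tau}\ln(r-r_+)\to-2\Am,\qquad
V_{eff}^2=\tilde E^2-4\Am^2(r-r_+)^2\,[1+o(1)].
\end{equation}
\emph{A non-extreme horizon is not reached in finite proper time, and the rate of approach is independent of $M$, $a$, $e$, $\tilde E$, $\tilde L$ and $q$.} The potential rises to a quadratic maximum on the horizon, where the first embedding gave a quartic minimum \cite{rn}.

The derivation of (\ref{terminal}) and (\ref{universal}) uses only the simple zeros of $N^2$ and $B^2$ and the analyticity of $N^2$, $B^2$, $R$, $\omega$, $X$, $J$ at $r_+$, with $R$ and $X$ positive there. It applies to any metric (\ref{metric}) with these properties, with $\kappa=\lim NB'$.

\medskip
b) $a^2+e^2=M^2$. Here $\chi\to\infty$ and $y\sim Me^{-\xi}$. Put $Y=\Lambda/(SC)^3$. Since $\Lambda/K=\Am^2/B'^2$ is bounded, the bracket in (\ref{flow}) is $4\alpha+Y+O(y)+O(e^{-2\chi})$. Moreover
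\begin{equation}\label{Y}
\frac{d\ln Y}{d\xi}=2+O(y)-6\coth2\chi\,\frac{d\chi}{d\xi}.
\end{equation}
If $Y\ge2$ and $\xi$ is large, the bracket is positive, so $\sqrt G<\hat h$ and $d\chi/d\xi\ge\frac12-o(1)$. Then $Y$ decreases. It follows that $Y$ is bounded, whence $e^{-2\chi}=O(y^{2/3})$, $G=4+O(y^{2/3})$ and
\[
\frac{d\chi}{d\xi}=\alpha+\frac Y4+O(y^{2/3}).
\]
In terms of $U=1/Y$, Eq.~(\ref{Y}) becomes
\[
\frac{dU}{d\xi}=[6\alpha-2+\delta(\xi)]\,U+\frac32,\qquad \delta=O(e^{-2\xi/3}).
\]
Its solution is $U=I\,[U(\xi_0)+\frac32\int_{\xi_0}^\xi I^{-1}]$, where $I=\exp\int_{\xi_0}^\xi(6\alpha-2+\delta)$ is asymptotic to a positive multiple of $e^{(6\alpha-2)\xi}$. Hence $U\to3/[4(1-3\alpha)]$ for $\alpha<1/3$, and $U\sim3\xi/2$ for $\alpha=1/3$. For $\alpha>1/3$, $Ue^{-(6\alpha-2)\xi}$ has a finite positive limit. Now $SC=(\Lambda U)^{1/3}$, and (\ref{vel}) gives $|dr/d\tau|\sim y^2SC/P$. Therefore
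\begin{equation}\label{rates}
\left|\frac{dr}{d\tau}\right|\sim
\begin{cases}
\left[\dfrac{3\Am^2}{4(1-3\alpha)P}\right]^{1/3}y^{4/3}, & \alpha<1/3,\\[3ex]
\left[\dfrac{3\Am^2}{2P}\ln\dfrac My\right]^{1/3}y^{4/3}, & \alpha=1/3,\\[3ex]
c_0\,y^{2-2\alpha}, & \alpha>1/3,
\end{cases}
\end{equation}
where $c_0>0$ depends on the solution. The proper time diverges exactly when $\alpha\le1/2$. Since $M^2=a^2+e^2$, \emph{an extreme horizon is out of reach if $|a|\le|e|$, and is reached in finite proper time if $|a|>|e|$.} The threshold depends neither on $\Am$ nor on the orbit. Extreme Reissner--Nordstr\"om space belongs to the first class. Extreme Kerr space belongs to the second, although a first-order barrier was reported there too \cite{kerr}.

\medskip
c) $a^2+e^2>M^2$. There is no horizon, and (\ref{ineq}) holds wherever $R^2>0$. No barrier forms in the classically allowed part of this region. The strip construction also gives (\ref{limit}) on any half-line $r\ge r_1>0$ on which $R^2>0$ and $K>1$, for $\tilde E>1$. This supports, beyond first order, the conclusion of \cite{rn} that MA does not shield a naked singularity. We have not determined the behaviour of the solutions as $r\to0$.

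\medskip
The results of a) and b) are not merely a property of the clock $\tau$. Define $v$ by $dv=dt+dr/(NB)$. Since $1/(NB)=(r^2+a^2)/\Delta+O(1)$, it differs from the usual advanced time by a function that is bounded at the horizon. From (\ref{vel}),
\[
\frac{dv}{d\tau}=\frac{\cosh\psi}{X}\left[\frac{1+e^{-2\chi}}{2}+C^2(\cosh\psi-1)\right].
\]
In all the cases above $C^2\Delta$ is bounded, so $dv/d\tau$ lies between two positive constants. Thus $v$ diverges exactly when $\tau$ does. Points of the future horizon have finite $v$, and a worldline with $\tau\to\infty$ never meets any of them.

It remains to examine the equation of \cite{kerr}, in which $\ddot x^\mu$ is replaced by $d^2x^\mu/d\tau^2$. This prescription agrees with (\ref{tau}) at first order, but is no longer the restriction of the bundle interval to the worldline. Take $a=q=\tilde L=0$, $|e|<M$ and $\tilde E\ge1$, which includes the orbit integrated in \cite{kerr}. With $f=B^2$, Eq.~(\ref{vel}) gives $dt/d\tau=C^2/\tilde E$ and $dr/d\tau=-fSC/\tilde E$. At a turning point $d^2t/d\tau^2=0$, so that $\sigma^2\le1$, which contradicts $\sigma^2=\tilde E^2/f>1$. Again there is no reflection. With $p=d\chi/d\xi$, one more differentiation gives
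\[
\Am^2(\sigma^2-1)=\frac{fb^2}{\tilde E^2}\left(\frac{dr}{d\tau}\right)^2
\left[p\sinh4\chi-p^2-\sinh^22\chi\right].
\]
Where $\sigma\ge1$, this requires $p\ge\frac12\tanh2\chi$, which means that $B\sinh2\chi$ does not decrease with $\xi$. Where $\sigma\le1$ and $f\le1/2$, one has $BC\ge\tilde E$ and $S\ge1$, hence $B\sinh2\chi\ge2\tilde E$. So $B\sinh2\chi$ has a positive lower bound near the horizon, and
\[
\sigma^2=O(f^{-1/2}),\qquad |d\tau/dr|=O(f^{-1/2}).
\]
Every solution of this variant that tends to the horizon arrives there in finite proper time. Neither the behaviour $\sigma^2\propto f^{-3/5}$ nor the infinite time of fall stated in \cite{kerr} can therefore hold for their equation outside the horizon. The shell is absent under both prescriptions, while the inaccessibility of the horizon is a property of the original one, Eq.~(\ref{tau}).

For an electron with $X_+\simeq1$ and a non-rotating, uncharged source of 3.3 solar masses, $\Am/\kappa\simeq10^{17}$, and (\ref{terminal}) gives a terminal Lorentz factor of about $3\times10^8$. In the time of a distant observer $d\ln(r-r_+)/dt\to-2\kappa\tanh\chi_+$, which is extremely close to the classical rate $-2\kappa$. Matter does not stop at a finite distance from the horizon. Estimates of radiation that rely on a distance of closest approach \cite{burst} should be reconsidered accordingly.

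The main conclusion of \cite{rn}, that massive particles do not enter a Reissner--Nordstr\"om black hole, thus holds in the exact model, although the mechanism is a terminal velocity rather than a barrier. It extends to charged particles and to equatorial motion around every non-extreme Kerr--Newman source, and it fails precisely for the extreme sources with $|a|>|e|$. These statements concern test particles in a fixed background. Non-equatorial motion for $a\ne0$ is not covered. Neither is the displacement of the horizon by the infalling energy, which would have to be included before drawing conclusions about gravitational collapse.

\begin{thebibliography}{99}
\bibitem{cai} E.R. Caianiello, Lett. Nuovo Cimento {\bf 32} (1981) 65; Riv. Nuovo Cimento {\bf 15}, no.~4 (1992).
\bibitem{fs} V.P. Frolov and N. Sanchez, Nucl. Phys. B {\bf 349} (1991) 815.
\bibitem{rv} C. Rovelli and F. Vidotto, Phys. Rev. Lett. {\bf 111} (2013) 091303.
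\bibitem{rev} R. Gallego Torrom\'e and P. Nicolini, Int. J. Mod. Phys. A {\bf 33} (2018) 1830019, arXiv:1805.07126.
\bibitem{emb} E.R. Caianiello, A. Feoli, M. Gasperini and G. Scarpetta, Int. J. Theor. Phys. {\bf 29} (1990) 131.
\bibitem{sch} A. Feoli, G. Lambiase, G. Papini and G. Scarpetta, Phys. Lett. A {\bf 263} (1999) 147, gr-qc/9912089.
\bibitem{qma} S. Capozziello, A. Feoli, G. Lambiase, G. Papini and G. Scarpetta, Phys. Lett. A {\bf 268} (2000) 247, gr-qc/0003087.
\bibitem{burst} G. Papini, G. Scarpetta, V. Bozza, A. Feoli and G. Lambiase, Phys. Lett. A {\bf 300} (2002) 603, gr-qc/0208013.
\bibitem{rn} V. Bozza, A. Feoli, G. Papini and G. Scarpetta, Phys. Lett. A {\bf 271} (2000) 35, gr-qc/0005124.
\bibitem{kerr} V. Bozza, A. Feoli, G. Lambiase, G. Papini and G. Scarpetta, Phys. Lett. A {\bf 283} (2001) 53, gr-qc/0104058.
\bibitem{cov} R. Gallego Torrom\'e, Gen. Rel. Grav. {\bf 39} (2007) 1833, gr-qc/0701091; {\em Maximal acceleration and black hole evaporation}, arXiv:2203.09483.
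\bibitem{car} B. Carter, Phys. Rev. {\bf 174} (1968) 1559.
\end{thebibliography}
\end{document}
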